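\documentclass{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}
\def\CF{\mathcal F}\def\CN{\mathcal N}\def\CL{\mathcal L}
\def\m{\mathbf m}\def\kk{\mathbf k}\def\cc{\mathbf c}\def\vv{\mathbf v}
\def\g{\mathfrak g}\def\fc{\mathfrak c}\def\fo{\mathfrak o}
\def\B{\mathsf B}\def\D{\mathsf D}\def\PP{\mathsf P}\def\R{\mathsf R}\def\T{\mathsf T}\def\U{\mathsf U}
\def\Irr{\mathrm{Irr}}\def\GL{\mathrm{GL}}\def\ad{\mathrm{ad}}
\def\la{\langle}\def\ra{\rangle}

\title[The ordinary weight conjecture in defining characteristic]{The ordinary weight conjecture for finite reductive groups in defining characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Robinson's ordinary weight conjecture for all $p$-blocks of finite reductive groups with connected centre in good characteristic $p$. This includes the groups $E_8(q)$ for $p\geq 7$. The main step is a closed formula, uniform in the root system, for the local side of the conjecture in terms of nilpotent orbits.
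\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and let $B$ be a $p$-block of a finite group, with fusion system $\CF$ and family $\alpha$ of K\"ulshammer--Puig classes. For each $d\geq0$ the pair $(\CF,\alpha)$ determines an integer $\m(\CF,\alpha,d)$. It is an alternating sum over chains of $p$-subgroups and characters of $p$-subgroups (see \cite{KLLS} and Section~2). This paper concerns the ordinary weight conjecture.

\begin{Conjecture}[Robinson \cite{Ro}]\label{owc}
For every $d\geq 0$, the block $B$ has exactly $\m(\CF,\alpha,d)$ ordinary irreducible characters of defect $d$.
\end{Conjecture}

Kessar, Semeraro, Serwene and Tuvay \cite{KSST} proved this for the principal $p$-block of $G_2(p)$, $p$ odd, by listing the characters of the radical $p$-subgroups and their stabilisers. Such lists are out of reach in large rank: even the number of characters of a Sylow $p$-subgroup of $\GL_r(q)$ is unknown. We show that the alternating sum can be evaluated without knowing its terms.

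Let $G$ be a connected reductive group over $\mathbb F_q$, $q=p^f$, with Frobenius map $F$. Our first main result is the following.

\begin{Theorem}\label{main}
Suppose that $Z(G)$ is connected and $p$ is good for $G$. Then Conjecture~\ref{owc} holds for every $p$-block of $G^F$.
\end{Theorem}

For example, the theorem applies to
\begin{itemize}
\item $\GL_r(q)$ and $\mathrm{GU}_r(q)$ for all $p$;
\item ${}^3D_4(q)$ and all adjoint classical groups for $p\geq3$;
\item $G_2(q)$, $F_4(q)$ and the adjoint groups $E_6(q)$, ${}^2E_6(q)$, $E_7(q)$ for $p\geq5$;
\item $E_8(q)$ for $p\geq7$.
\end{itemize}
We do not treat bad primes or groups with disconnected centre.

Our second result computes the local side. Call $G$ \emph{standard} if either $G=\GL_r$ (split or unitary), or $Z(G)$ is connected, $p$ is good, and $G'=[G,G]$ is simple, simply connected and not of type $A$. Put $Z=Z(G)^F$ and fix $\zeta\in\Irr(Z)$. For a finite group $H$ with $Z\leq Z(H)$, set
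\[\m(H,\zeta;x)=\sum_B\sum_d\m(\CF_B,\alpha_B,d)\,x^d,\]
where $B$ runs over the blocks of $H$ lying above $\zeta$. Let $\Delta$ be a base of the relative root system. For $I\subseteq\Delta$ let $L_IU_I$ be the standard $F$-stable parabolic subgroup.

A pair $(a,b)$ of $p'$-elements is \emph{admissible} if $[a,b]\in Z$. For a nilpotent element $e$ of $\g^F$, where $\g=\mathrm{Lie}(G)$, let $\mathcal O_e$ be its $G$-orbit and $\Gamma_e$ an $F$-stable Levi factor of $C_G(e)$. Define
\begin{equation}\label{kappa}
\kappa(e,\zeta)=\frac1{|\Gamma_e^F||Z|}\sum_{(a,b)}\zeta([a,b])\sum_S\varepsilon_S .
\end{equation}
Here $(a,b)$ runs over the admissible pairs in $\Gamma_e^F$, $S$ runs over the $F$-stable maximal tori of $C_{\Gamma_e}(a,b)/Z(G)$, and $\varepsilon_S$ is $-1$ raised to the $\mathbb F_q$-rank of $S$.

\begin{Theorem}\label{formula}
If $G$ is standard, then
\[\sum_{I\subseteq\Delta}(-1)^{|\Delta\setminus I|}\,x^{f\dim U_I}\,\m(L_I^F,\zeta;x)=\sum_e\kappa(e,\zeta)\,x^{f\dim\mathcal O_e/2},\]
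where $e$ runs over representatives of the nilpotent $G^F$-orbits in $\g^F$.
\end{Theorem}

The proof of Theorem~\ref{formula} is free of case analysis. Theorem~\ref{main} follows by comparing it, type by type, with Lusztig's classification of characters. The proofs use the blockwise Alperin weight conjecture, established in the recent preprint \cite{OAI}. It enters only through Lemma~\ref{local}.

The closest earlier results, apart from \cite{KSST}, concern Dade's conjecture in defining characteristic. That conjecture was proved for $\GL_r(q)$ by Olsson and Uno \cite{OU}, for $\mathrm{SL}_r(q)$ by Sukizaki \cite{Su} and for $\mathrm{GU}_r(q)$ by Ku \cite{Ku}. For some exceptional groups of small rank see \cite{Hu,AHH,HH}. The projective form of Dade's conjecture and Conjecture~\ref{owc} have the same minimal counterexamples \cite{Ea}, but this does not transfer results for an individual group.

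We borrow several ideas. The cancellation of chains is due to Kn\"orr and Robinson \cite{KR}; it is combined with Frobenius's formula for counting tuples also in \cite{OAI}. Clarke and Premet \cite{CP} count points of null cones by Hesselink's stratification. Related counts for quivers appear in \cite{BSV}. Commuting pairs in $\Gamma_e$ occur, for $p$-adic groups, in \cite{ACR}.

In Section~2 we express $\m(H,\zeta;p^{2n})$ as a number of representations of a surface group. Section~3 sorts these by their optimal cocharacters, and Section~4 evaluates the result, proving Theorem~\ref{formula}. Section~5 makes the comparison with character degrees, and Section~6 completes the proof of Theorem~\ref{main}.

\section{Background on weights}

In this section $H$ is a finite group, $Z$ is a central $p'$-subgroup and $\zeta\in\Irr(Z)$. Write $d(\chi)$ for the defect of a character $\chi$, and $z(H|\zeta)$ for the number of characters of defect zero above $\zeta$. Set
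\[\kk(H,\zeta;x)=\sum_{\chi\in\Irr(H|\zeta)}x^{d(\chi)},\qquad 
\cc(H|\zeta)=\frac1{|H||Z|}\sum_{(a,b)\text{ admissible}}\zeta([a,b]).\]

Let $\CN(H)$ be the set of chains $\sigma=(1=X_0<\dots<X_m)$ of $p$-subgroups of $H$, and put $|\sigma|=m$. Alternating sums over stabilisers of chains are unchanged if only normal chains are used \cite{KR,TW}. Clifford theory over $QC_H(Q)$ identifies the fusion-theoretic definition of $\m$ with Robinson's \cite{Ro} (see \cite[IV.5.7]{AKO}):
\begin{equation}\label{defm}
\m(H,\zeta;x)=\sum_Q\ \sum_{\mu\in\Irr(Q)/X}x^{d(\mu)}\sum_{\sigma\in\CN(X)/X_\mu}(-1)^{|\sigma|}z(X_{\mu,\sigma}|\zeta).
\end{equation}
Here $Q$ runs over the classes of $p$-subgroups of $H$, $X=N_H(Q)/Q$, and subscripts denote stabilisers.

\begin{Lemma}\label{local}
Let $Z\leq Y\leq H$. Then
\[\sum_{\sigma\in\CN(H)/Y}(-1)^{|\sigma|}\bigl(z(Y_\sigma|\zeta)-\cc(Y_\sigma|\zeta)\bigr)=0.\]
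\end{Lemma}

\begin{proof}
The number $l(Y|\zeta)$ of irreducible Brauer characters above $\zeta$ is given by the formula for $\cc(Y|\zeta)$, with $b$ no longer required to be a $p'$-element. Sorting $b$ by its $p$-part gives $l(Y|\zeta)=\sum_u\cc(C_Y(u)|\zeta)$, summed over classes of $p$-elements.

By \cite[Theorem~1.1]{OAI}, every block has as many irreducible Brauer characters as classes of weights. So $l(Y|\zeta)=\sum_Rz(N_Y(R)/R|\zeta)$, summed over classes of $p$-subgroups. Hence $z(Y|\zeta)-\cc(Y|\zeta)=\sum_{R\neq1}g(R,N_Y(R))$ for a conjugation-invariant function $g$.

Apply this to each $Y_\sigma$, interchange the sums, and fix $R$. In a chain normalised by $R$, let $X_i$ be the largest term not containing $R$. Delete $RX_i$ if it is the next term, and insert it otherwise. This involution reverses signs and commutes with $N_Y(R)$, so the sum vanishes.
\end{proof}

For $\tau=(a,b,x_1,y_1,\dots,x_n,y_n)\in H^{2n+2}$, put $w(\tau)=[a,b]\prod_i[x_i,y_i]$. Let $J_\tau$ be the group generated by $Z$ and the entries of $\tau$. Call $\tau$ \emph{$p$-closed} if $w(\tau)\in Z$ and $J_\tau$ has a normal Sylow $p$-subgroup $O_\tau$ containing all the $x_i$ and $y_i$.

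\begin{Proposition}\label{mass}
For $n\geq0$ we have
\[\m(H,\zeta;p^{2n})=\frac1{|H||Z|}\sum_{\tau\ p\text{-closed}}\zeta(w(\tau)).\]
In particular, $\m$ is multiplicative on direct products, and $\m(H,\zeta;1)=\kk(H,\zeta;1)$.
\end{Proposition}

\begin{proof}
By Lemma~\ref{local} we may replace $z$ by $\cc$ in \eqref{defm}. A class of chains $Q=Q_0<\dots<Q_m$ with stabiliser $N$ then contributes
\[\frac{(-1)^m}{|N||Z|}\sum_{(\bar a,\bar b)}\zeta([\bar a,\bar b])\cdot|Q|\sum_\mu\Bigl(\frac{|Q|}{\mu(1)}\Bigr)^{2n}.\]
Here $(\bar a,\bar b)$ is admissible in $N/Q$ and $\mu\in\Irr(Q)$ is fixed by $\bar a$ and $\bar b$.

Lift $(\bar a,\bar b)$ to an admissible pair $(a,b)$. A fixed character $\mu$ extends to $Q\la a,b\ra Z/Z$, by coprimeness. Schur orthogonality shows that $\sum_{u,v\in Q}\mu([ua,vb][a,b]^{-1})$ is $|Q|^2/\mu(1)$ if $\mu$ is fixed and $0$ otherwise. Also $\sum_{x,y\in Q}[x,y]$ acts in $\mu$ as the scalar $(|Q|/\mu(1))^2$. Hence $|Q|\sum_\mu(|Q|/\mu(1))^{2n}$ counts the tuples $\tau$ above $(\bar a,\bar b)$ with all $x_i,y_i\in Q$ and $w(\tau)\in Z$.

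A tuple is therefore counted for a chain exactly when it is $p$-closed, $J_\tau$ normalises the chain and $O_\tau\leq Q_0$. These chains form the order complex of a poset with least element $O_\tau$, which has Euler characteristic $1$. For $n=0$ the formula is Frobenius's formula for $|\Irr(H|\zeta)|$.
\end{proof}

\begin{Lemma}\label{reduce}
Suppose that $\kk(G^F,\zeta;x)=\m(G^F,\zeta;x)$ for all $\zeta$ and all standard groups of semisimple rank at most $r$. Then Theorem~\ref{main} holds in semisimple rank at most $r$.
\end{Lemma}

\begin{proof}
Given $G$ and $\zeta$, choose a product $\tilde G$ of restrictions of scalars of standard groups with the same adjoint group. Choose $\tilde\zeta\in\Irr(Z(\tilde G)^F)$ agreeing with $\zeta$ on $Z(G_{\rm sc})^F$.

The fibre product $G_1=G\times_{G_\ad}\tilde G$ has connected centre, and $G_1^F$ maps onto $G^F$ and $\tilde G^F$ with central $p'$-kernels. The inflations of $\zeta$ and $\tilde\zeta$ differ by the restriction of a linear $p'$-character of $G_1^F$. Thus the blocks above $\zeta$ and $\tilde\zeta$ correspond, preserving both sides of Conjecture~\ref{owc}, and we may take $G=\tilde G$.

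For each factor of $\tilde G^F$, exactly one block above a given central character has positive defect \cite[Theorem~6.18]{CE}. A block of $\tilde G^F$ with a tensor factor of defect zero satisfies the conjecture, by induction on the number of factors. Only one block above $\tilde\zeta$ remains. It satisfies the conjecture because $\kk$ and $\m$ are multiplicative.
\end{proof}

\section{Optimal cocharacters and stabilisers}

From now on $G$ is standard. Then $\g$ has a non-degenerate invariant symmetric form defined over $\mathbb F_q$. Moreover $\mathrm{Lie}\,C_G(\fo)=\fc_\g(\fo)$ for every subspace $\fo$ of $\g$. This is clear for $\GL_r$, and otherwise it is \cite[Theorem~1.2]{BMRT}.

Write $Y(S)$ for the cocharacter lattice of a torus $S$. Let $\Lambda$ be the union of the spaces $Y(S)\otimes\mathbb R$ over the $\mathbb F_q$-split tori $S$ of $G'$. Each $\lambda\in\Lambda$ defines a parabolic subgroup $P_\lambda=L_\lambda U_\lambda$ and grades every $G$-module $V$. We use notation such as $V(\lambda=1)$ and $V(\lambda>0)$ for sums of graded pieces.

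Fix an invariant norm on cocharacters, and let $\fo\subseteq V$ be spanned by $F$-fixed vectors. We call $\lambda$ \emph{optimal} for $\fo$ if it has least norm among the real cocharacters with $\fo\subseteq V(\lambda\geq1)$. We need the following facts from the theory of Kempf, Hesselink, Kirwan and Ness (see \cite{Ke,He} and \cite[\S2]{CP}).

\begin{enumerate}[(K1)]
\item If some cocharacter satisfies $\fo\subseteq V(\lambda\geq1)$, then the optimal ones form a single regular $U_\lambda$-orbit, and $N_G(\fo)\leq P_\lambda$.
\item If $\fo\subseteq V(\lambda\geq1)$, then $\lambda$ is optimal for $\fo$ if and only if it is optimal for the projection of $\fo$ to $V(\lambda=1)$.
\end{enumerate}

Suppose that an $F$-stable linearly reductive group $R$ normalises $\fo$. Then $R$ lies in a Levi subgroup of $P_\lambda$, and it centralises exactly $q^{\dim\g^R(\lambda>0)}$ optimal elements of $\Lambda$. In particular, for a subspace fixed by $\nu\in\Lambda$, optimality in $L_\nu$ agrees with optimality in $G$. By (K1) and the statement on centralisers above, we also have:

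\begin{enumerate}[(K3)]
\item If $\lambda$ is optimal for $\fo\subseteq\g$, then $\fc_\g(\fo)\cap\g(\lambda<0)=0$.
\end{enumerate}

Fix $n\geq0$. For an admissible pair $(a,b)$ put $A=\la a,b\ra Z$, $\fc=\g^A$ and $V=\fc^2\oplus\g^{2n}$. Define $\mu:V\to\fc$ by
\[\mu(u,v,x_1,y_1,\dots,x_n,y_n)=\Bigl([u,v]+\sum_i[x_i,y_i]\Bigr)^A,\]
where the superscript denotes projection onto the $A$-invariants. We say that $\lambda$ is optimal for $\vv\in V^F$ if it is optimal for the span of the $A$-translates of the entries of $\vv$. For $\lambda\in\Lambda^A$ set
\begin{align*}
\omega(\lambda)&=\dim V(\lambda>1)-\dim\fc(\lambda>2)-\dim\fc(\lambda>0),\\
N(\lambda)&=|\{\vv\in V(\lambda=1)^F:\mu(\vv)=0\}|.
\end{align*}
Let $N^*(\lambda)$ be the number of these $\vv$ for which $\lambda$ is optimal. It is non-zero for only finitely many $\lambda$. Write $\omega_\nu$ and $N_\nu^*$ for the same functions formed in $L_\nu$.

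\begin{Proposition}\label{strata}
We have
\[\m(G^F,\zeta;p^{2n})=\frac1{|G^F||Z|}\sum_{(a,b)}\zeta([a,b])\sum_{\lambda\in\Lambda^A}q^{\omega(\lambda)}N^*(\lambda).\]
The same holds for each $L_\nu$, with $\omega_\nu$ and $N^*_\nu$.
\end{Proposition}

\begin{proof}
The argument for $L_\nu$ is identical, so we treat $G$. Embed $G$ in a matrix algebra over $\mathbb F_q$. To a $p$-closed tuple $\tau$ attach the elements $\lambda\in\Lambda$ that are optimal for the span of $O_\tau-1$. There are $|U_\lambda^F|$ of them, and $J_\tau\leq P_\lambda^F$ by (K1).

Fix $\lambda$. Let $U_r$ and $U_{>r}$ be the groups of rational points of the filtration of $U_\lambda$ by degree, so that $U_r/U_{>r}=\g(\lambda=r)^F$. For an interval $I$, write $g_I$ and $c_I$ for the dimensions of the parts of $\g$ and $\fc$ with degrees in $I$. By (K2), $\lambda$ is attached to $\tau$ exactly when $O_\tau\leq U_1$ and $\lambda$ is optimal for the span $\fo$ of the image of $O_\tau$ in $\g(\lambda=1)$.

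\emph{Counting modulo $U_{>1}$.} The first two entries of such a tuple project to an admissible pair $(a,b)$ in $L_\lambda^F$. Modulo $ZU_{>1}$ they commute, and their $p$-parts lie in $U_1$. By the Schur--Zassenhaus theorem there are $q^{g_{(0,1]}-c_{(0,1]}}$ possibilities for their $p'$-parts modulo $U_{>1}$, all conjugate to $(a,b)$. So we may assume that
\[\tau\equiv(ua,vb,x_1,\dots,y_n)\pmod{U_{>1}},\qquad u,v\in C_{U_1}(A),\quad x_i,y_i\in U_1.\]
The leading terms give a vector $\vv\in V(\lambda=1)^F$, and $\fo$ is spanned by the $A$-translates of its entries. Assume that $\lambda$ is optimal for $\vv$.

\emph{Lifting.} Put $D_r=[U_r,A]U_{r+1}$ and $D_{>r}=[U_{>r},A]U_{>r+1}$. These are normal in $U_1A$, and $U_r/D_r$ is central in $U_1A/D_r$. So changing $\tau$ by elements of $U_r$ changes $w(\tau)$ by an element of $D_r$.

Let $r>1$. The group $E=U_r/D_{>r}$ is abelian and centralised by $ZU_{>1}$. Thus $\tau$ makes it a module for the surface group of genus $n+1$. The change in $w(\tau)$ is a homomorphism $E^{2n+2}\to E$ whose cokernel is the second cohomology of this group with coefficients in $E$. By Poincar\'e duality its image is $[E,J_\tau]$.

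Now $D_r/D_{>r}=[E,A]\times\fc(\lambda=r+1)^F$, and $[E,J_\tau]$ contains $[E,A]$ and the rational points of $[\fo,\g(\lambda=r)]^A$. An element of $\fc(\lambda=-r-1)$ orthogonal to the latter space commutes with $\fo$, so it is zero by (K3). Hence the image is all of $D_r/D_{>r}$.

By downward induction on $r$, the map $w$ sends the coset $\tau U_{>1}^{2n+2}$ onto $w(\tau)D_{>1}$ with fibres of equal size. For the representative displayed above, $w(\tau)=[a,b][u,v]\prod[x_i,y_i]$. So $w(\tau)D_{>1}$ meets $Z$ if and only if $\mu(\vv)=0$, and it then does so in $[a,b]$ only.

Finally $|D_{>1}|=q^{g_{>1}-c_{(1,2]}}$. After division by $|U_\lambda^F|$, each $\vv$ counted by $N^*(\lambda)$ has weight $q$ to the power
\[-g_{>0}+(g_{(0,1]}-c_{(0,1]})+(2n+2)g_{>1}-(g_{>1}-c_{(1,2]})=\omega(\lambda).\]
Now apply Proposition~\ref{mass}.
\end{proof}

\section{Calculating weights}

The set $\Lambda$ is a finite union of real vector spaces. We integrate piecewise constant functions on it against the Euler characteristic with compact supports, so an open cell of dimension $k$ has measure $(-1)^k$. Half-open intervals have measure zero, which gives the following rule.

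\begin{enumerate}
\item[$(*)$] On $(0,\infty)$, a left-continuous step function has the same integral as its constant value near $\infty$. A right-continuous one has the same integral as its constant value near $0$.
\end{enumerate}

For a fixed admissible pair, we evaluate $\mathcal I=\int_{\Lambda^A}q^{\omega(\lambda)}N(\lambda)\,d\chi$ in two ways.

\begin{Proposition}\label{first}
We have
\[\mathcal I=\int_{\nu\in\Lambda^A}q^{2n\dim U_\nu}\sum_{\lambda'}q^{\omega_\nu(\lambda')}N_\nu^*(\lambda')\,d\chi,\]
where $\lambda'$ runs over the elements of $\Lambda^A$ commuting with $\nu$.
\end{Proposition}

\begin{proof}
Each $\vv\in V(\lambda=1)^F$ has $q^{\dim\fc(\lambda=0,\lambda'>0)}$ optimal cocharacters $\lambda'\in\Lambda^A$ commuting with $\lambda$. Fix such a $\lambda'$ and put $\nu=\lambda-\lambda'$. By (K2), $\lambda'$ is optimal for the leading term $\vv'\in V(\nu=0,\lambda'=1)$ of $\vv$.

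The equation $\mu(\vv)=0$ requires $\mu(\vv')=0$. Its remaining components are solved successively by means of the linear maps
\[d\mu_{\vv'}:V(\lambda=1,\lambda'=r)\to\fc(\lambda=2,\lambda'=r+1),\qquad r>1.\]
These are surjective, because their transposes are injective by (K3). So each $\vv'$ counted by $N^*_\nu(\lambda')$ is the leading term of $q^{\dim V(\lambda=1,\lambda'>1)-\dim\fc(\lambda=2,\lambda'>2)}$ solutions. Collecting exponents gives, for small $\epsilon>0$,
\[q^{\omega(\lambda)}N(\lambda)=\sum_{\lambda'}q^{\omega(\lambda'+(1-\epsilon)\nu)}N^*_\nu(\lambda').\]

Now fix $\lambda'$ and integrate over $\nu$. Along a ray $\{s\nu:s>0\}$ the factor $N_\nu^*(\lambda')$ is constant and the exponent is left-continuous in $s$. For large $s$ the exponent equals
\[\dim V(\nu>0)-2\dim\fc(\nu>0)+\omega_\nu(\lambda')=2n\dim U_\nu+\omega_\nu(\lambda').\]
The result follows from $(*)$.
\end{proof}

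We recall the structure of nilpotent centralisers \cite[\S5]{Ja}. A nilpotent element $e$ has associated cocharacters $h$, for which $e\in\g(h=2)$. They are permuted regularly by the unipotent radical $R_e$ of $C_G(e)$, whose Lie algebra is $\g_e(h>0)$. We may take $\Gamma_e=C_G(e,h)$, and the stabiliser of the line through $e$ is $R_e\rtimes\Gamma_eh(\mathbb G_m)$. The map $\ad\,e:\g(h=m)\to\g(h=m+2)$ is injective for $m\leq-1$ and surjective for $m\geq-1$.

\begin{Proposition}\label{second}
We have $\mathcal I=\sum_{(e,h)}q^{n\dim\mathcal O_e}\sum_S\varepsilon_S$. Here $(e,h)$ runs over the pairs fixed by $F$ and $A$ with $h$ associated to $e$, and $S$ is as in \eqref{kappa}.
\end{Proposition}

\begin{proof}
Detect the equation $\mu(\vv)=0$ by summing an additive character over $e\in\fc(\lambda=-2)^F$. The resulting forms in $\vv$ are bilinear, so each sum over $\vv$ is a power of $q$. After replacing $\lambda$ by $-\lambda$, we obtain
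\[q^{\omega(\lambda)}N(\lambda)=\sum_{e\in\fc(\lambda=2)^F}q^{n\phi_\g+\phi_\fc-\dim\fc(\lambda\geq2)-\dim\fc(\lambda>0)},\]
where, for $E=\g$ or $\fc$,
\[\phi_E=2\dim E(\lambda>1)+\dim E(\lambda=1)+\dim E_e(\lambda=-1).\]

The group generated by $A$ and the torus of $\lambda$ is linearly reductive and stabilises the line through $e$. So it centralises exactly $q^{\dim\fc_e(h>0,\lambda=0)}$ associated cocharacters $h$ defined over $\mathbb F_q$. For each of them $\lambda=h+\gamma$, where $\gamma\in\Lambda^A$ is a cocharacter of $\Gamma_e$. Thus
\[\mathcal I=\sum_{(e,h)}\int_\gamma q^{n\phi_\g+\phi_\fc-\theta}\,d\chi,\]
with $\theta=\dim\fc(\lambda\geq2)+\dim\fc(\lambda>0)+\dim\fc_e(h>0,\lambda=0)$.

Put $d(m,s)=\dim E(h=m,\gamma=s)$. Then $d(m,s)=d(-m,-s)$. Moreover $\dim E_e(h=m,\gamma=s)$ is $d(m,s)-d(m+2,s)$ for $m\geq0$ and is zero for $m<0$. Substituting, with $E=\fc$ in the second line, we find
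\begin{align*}
\phi_E&=2\sum_{m+s>1}d(m,s)+2\sum_{m+s=1,\,s>0}d(m,s)+d(1,0),\\
\theta&=\Bigl(\sum_{m+s>2}+\sum_{m+s=2,\,s\geq0}+\sum_{m+s>0}+\sum_{m+s=0,\,s>0}\Bigr)d(m,s).
\end{align*}
Both expressions are unchanged when $\gamma$ is replaced by $(1+\epsilon)\gamma$. By $(*)$ we may therefore use their values for small $\gamma$.

Since $d(1,s)=d(-1,s)=d(1,-s)$, these values satisfy $\phi_E=2\dim E(h\geq2)+\dim E(h=1)$. Hence $\phi_\g=\dim\mathcal O_e$ and
\[\phi_\fc-\theta=\sum_{s<0}\bigl(d(2,s)-d(0,s)\bigr)=-\dim\mathrm{Lie}(C)(\gamma>0),\]
where $C=(C_{\Gamma_e}(A)\cap G')^\circ$.

The integral of $q^{-\dim\mathrm{Lie}(C)(\gamma>0)}$ is the Euler characteristic of the vector building of $C^F$. This is the degree $|C^F|_p$ of the Steinberg character, multiplied by $-1$ to the $\mathbb F_q$-rank of $C$. By Steinberg's signed count of maximal tori, it equals $\sum_S\varepsilon_S$.
\end{proof}

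\begin{proof}[Proof of Theorem~\ref{formula}]
Multiply $\mathcal I$ by $\zeta([a,b])/(|G^F||Z|)$ and sum over the admissible pairs. Proposition~\ref{second} gives $\sum_e\kappa(e,\zeta)q^{n\dim\mathcal O_e}$. Propositions~\ref{first} and \ref{strata} give
\[\int_\Lambda\frac{|L_\nu^F|}{|G^F|}\,q^{2n\dim U_\nu}\,\m(L_\nu^F,\zeta;p^{2n})\,d\chi.\]
The set $\Lambda$ is the disjoint union, over $I\subseteq\Delta$, of the $G^F$-translates of an open cone of dimension $|\Delta\setminus I|$ with stabiliser $L_I^F$. So the theorem holds at $x=p^{2n}$ for every $n$, and hence identically.
\end{proof}

\section{Comparison with character degrees}

As $p$ is good, Lusztig's classification \cite{Lu} shows that each $\chi\in\Irr(L_I^F)$ has $\chi(1)_p=q^{a(\chi)}$. Here $a(\chi)$ is the $a$-value of the unipotent character corresponding to $\chi$ under Jordan decomposition. Let $b(e)=\frac12(\dim C_G(e)-\operatorname{rank}G)$ and set
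\[X(t)=\sum_I(-1)^{|\Delta\setminus I|}\sum_{\chi\in\Irr(L_I^F|\zeta)}t^{a(\chi)},\qquad K(t)=\sum_e\kappa(e,\zeta)t^{b(e)}.\]
By Theorem~\ref{formula} and Proposition~\ref{mass}, $X(1)=K(1)$. This section proves the following.

\begin{Proposition}\label{compare}
If $G$ is standard, then $X(t)=K(t)$.
\end{Proposition}

We abbreviate $\sum m_it^{a_i}$ to $\la a_1^{m_1},a_2^{m_2},\dots\ra$. For groups with a graph automorphism of order two, $\delta=1$ denotes the split form and $\delta=-1$ the non-split form.

\subsection{Character data and weight data}

For a connected reductive group $C$, let $\U_C=\sum t^{a(\psi)}$, summed over the unipotent characters of $C^F$. For irreducible root systems $\Phi$, define polynomials $u_\Phi$ recursively by requiring $\U_C=\sum_Mu_M$ for split simple $C$. Here $M$ runs over the classes of Levi subgroups, and $u_M$ is the product of the $u_\Phi$ over the components of $M$. Then $u_{A_r}=t^{r(r+1)/2}$. Further values are in Table~\ref{tabu}.

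For twisted simple $C$ the same formula holds, with $M$ running over the $F$-stable classes. For ${}^2A_r$ and ${}^2E_6$ neither side changes. For ${}^3D_4$ both sides are $\la0,1,3^4,7,12\ra$. For ${}^2D_r$ see \S\ref{classical}.

In general, let an $F$-orbit of $k$ components of type $\Phi$ contribute $u_\Phi(t^k)$ to $u_M$. A Levi subgroup of a simple group has at most one component not of type $A$. So Lang's theorem gives, for every $C$,
\begin{equation}\label{levi}
\U_C=\sum_M\frac{|M^F|}{|C^F|}\,u_M,
\end{equation}
where $M$ runs over all $F$-stable Levi subgroups of $C$.

If a finite group $W$, normalised by $F$, acts on a torus $S$, put
\[\CL=\frac1{|W|}\sum_{w\in W}\det(1-wF\mid Y(S))=\sum_i(-1)^i\operatorname{tr}\bigl(F\mid({\textstyle\bigwedge^i}Y(S)_{\mathbb Q})^W\bigr).\]
This is the average of $\varepsilon_S|S^F|$ over the twists of $F$ by $W$. It equals $1$ if $W$ contains the sign changes of all the coordinates.

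Let $G^*$ be the dual group. Its derived group $H$ is simply connected, and $\zeta$ corresponds to an $F$-stable coset $H_\zeta$ of $H$. A \emph{character datum} is a pair $(M,\Sigma)$, where $M\leq G^*$ is connected reductive of maximal rank, $\Sigma\subseteq Z(M)\cap H_\zeta$ is a coset of $S=(Z(M)\cap H)^\circ$, and $C_{G^*}(\Sigma)=M$. Put $W=N_{G^*}(M,\Sigma)/M$.

A \emph{weight datum} is a quadruple $(e,S,aS,bS)$, where $a,b$ are commuting semisimple elements of $\Gamma_e/Z(G)$ and $S$ is a maximal torus of their centraliser in that group. Its stabiliser in $\Gamma_e/Z(G)$ has identity component $S$; let $W$ be the component group. Let $c\in Z(G')$ be the commutator of lifts of $a$ and $b$.

\begin{Lemma}\label{data}
Summing over the $F$-stable conjugacy classes of character data and of weight data respectively, we have
\[X(t)=\sum u_M\,\CL,\qquad K(t)=\sum\zeta(c)\,t^{b(e)}\,\CL .\]
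\end{Lemma}

\begin{proof}
Write the alternating sum $X(t)$ as an integral over the split real cocharacters $\nu$ of $H$. Apply Jordan decomposition and \eqref{levi} to the centralisers of the semisimple elements $s\in H_\zeta^F$ in the Levi subgroups $L_\nu^*$.

A pair $(s,M)$ occurs for $\nu$ if and only if $(M,sS)$ is a character datum and $\nu$ is a cocharacter of $S$. These $\nu$ have total measure $\varepsilon_S$. Hence
\[X(t)=|G^{*F}|^{-1}\sum|M^F|\,u_M\,\varepsilon_S|S^F|,\]
summed over $F$-stable data. Lang's theorem gives the first formula, since in all the cases below $u_M$ is unaffected by twisting by $W$.

The second formula follows in the same way from \eqref{kappa}, as $aS\times bS$ has $|S^F|^2$ rational points.
\end{proof}

Translation by a central element identifies $H_\zeta$ with $H$. It turns $F$ into $\eta F$ for some $\eta\in Z(H)$. The class of $\eta$ modulo $(F-1)Z(H)$ corresponds by duality to the restriction of $\zeta$ to $Z(G')^F$. We write $K=\sum_{c\in Z(G')^F}\zeta(c)K^c$.

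\subsection{Type $A$}

Let $e$ have Jordan type $\lambda$. Suppose $\lambda$ has $s$ distinct parts, with multiplicities $m_i$, and put $g=\gcd(m_i)$. Then $\Gamma_e=\prod\GL_{m_i}$.

Matrices with scalar commutator of order $k$ generate a group whose irreducible constituents have dimension $k$. So there is one class of weight data for each $c$ with $c^g=1$. The group $W$ acts on $S$ as $\prod\mathfrak S_{m_i/k}$, whence $\CL=(1-\delta q)^{s-1}$.

Let $M$ be the Levi subgroup whose block sizes form the transpose of $\lambda$. It has $s$ distinct block sizes, with greatest common divisor $g$. So $u_M=t^{b(e)}$, and $\CL$ is as before. The cosets $\Sigma$ are indexed by the $g$-th roots of $\zeta$ in $G^*/H$. The number of $F$-stable ones is $\sum_{c\in Z,\,c^g=1}\zeta(c)$. Thus $X=K$.

\subsection{Types $B$, $C$ and $D$}\label{classical}

We treat all ranks $r$ together, weighting rank $r$ by $v^r$. For a series $\mathsf X(v,t)$ write $\mathsf X^{(2)}=\mathsf X(v^2,t^2)$. Put $y_i=v^it^{i(i-1)/2}$ and
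\[\PP=\prod_{i\geq1}\frac1{1-y_i},\qquad\PP_0=\prod_{i\text{ even}}\frac1{1-y_i},\qquad\R_q=\prod_{i\text{ odd}}(1-qy_i).\]
Let $\R=\R_1=\PP_0/\PP$. Set $\B=\sum u_{B_r}v^r=1+tv+\cdots$ and $\D=\sum u_{D_r}v^r=1+t^2v^2+t^6v^3+\cdots$.

For $j=0,1$, let $\mathcal D_j$ be the set of positive integers congruent to $j$ modulo $2$. With square brackets denoting indicator functions, define
\[\T_j=\sum_{\mathcal D}2^{s(\mathcal D)}\prod_{i\in\mathcal D}(1-y_i)\prod_iy_i^{[i\in\mathcal D_j]-[i\in\mathcal D]}.\]
Here $\mathcal D$ runs over the sets of positive integers that differ finitely from $\mathcal D_j$ and contain no two consecutive integers. The number $s(\mathcal D)$ counts the positive integers outside $\mathcal D\cup(\mathcal D+1)$.

\begin{Lemma}
We have $\T_0=2\B$ and $\T_1=4\D-3\R$.
\end{Lemma}

\begin{proof}
Families of unipotent characters are indexed by special symbols \cite[Chapter~4]{Lu}. List the entries of such a symbol as $\ell_1\geq\ell_2\geq\cdots$, extending it by shifts, and let $\mathcal D=\{i:\ell_i=\ell_{i+1}\}$. Take $j=0$ in types $B$, $C$ and $j=1$ in type $D$. The rank and the $a$-value are given by
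\[v^rt^a=\prod_iy_i^{\ell_i-\ell_{i+1}-[i\notin\mathcal D_j]}.\]
The family has $2^{s(\mathcal D)-1}$ members in types $B$ and $C$. If $s(\mathcal D)>0$, it has $2^{s(\mathcal D)-2}$ members in each of the types $D$ and ${}^2D$.

Summing over the differences $\ell_i-\ell_{i+1}$ gives
\[\T_0\PP=2\sum\U_{B_r}v^r,\qquad\T_1\PP=4\sum\U_{{}^2D_r}v^r+\PP_0,\]
where $\PP_0$ counts the degenerate symbols.

Counting Levi subgroups gives $\sum\U_{B_r}v^r=\B\PP$. In positive degree it also gives $\sum\U_{D_r}v^r=\D\PP+\PP_0$. The degenerate characters contribute $2\PP_0$, and so do the classes of Levi subgroups moved by the graph automorphism. So the twisted formula for ${}^2D_r$ holds, and $\sum\U_{{}^2D_r}v^r=\D\PP-\PP_0$. The lemma follows.
\end{proof}

Nilpotent orbits of $\mathrm{Sp}_{2r}$, $\mathrm O_{2r+1}$ and $\mathrm O_{2r}$ are labelled by partitions $\lambda$. Call a part \emph{orthogonal} if its multiplicity space is orthogonal. These are the even parts for $\mathrm{Sp}$ and the odd parts for $\mathrm O$.

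For a list $\beta$ of signs, put $\theta_\beta(m)=\sum e_k(\beta)$, summed over $k\leq m$ with $k\equiv m\pmod2$, where $e_k$ is the elementary symmetric function. For four signs let
\[\Theta(\beta)=\sum_\lambda v^rt^{b(\lambda)}\prod_m\theta_\beta(m),\]
where $m$ runs over the multiplicities of the non-zero orthogonal parts. For three signs, sum only over those $\lambda$ whose multiplicities are all even, and use $\theta_\beta(m/2)$.

\begin{Lemma}\label{theta}
The series $\Theta(\beta)$ take the following values.
\[\begin{array}{c|c|ccc}
\beta&\theta_\beta(1),\ \theta_\beta(2),\ \theta_\beta(\geq3)&\mathrm{Sp}_{2r}&\mathrm O_{2r+1}&\mathrm O_{2r}\\\hline
{+}{+}{+}{+}&4,7,8&\frac12\T_0\T_1\PP&\T_0^2\PP&\T_1^2\PP\\
{+}{+}{+}{-}&2,1,0&&\T_0^{(2)}\PP&\T_1^{(2)}\PP\\
{+}{+}{-}{-}&0,-1,0&&0&\R\PP_0\\
{+}{+}{+}&3,4,4&\frac12\T_0\PP_0&&\T_1\PP_0\\
{+}{+}{-}&1,0,0&&&\R^{(2)}\PP\\
{+}{-}{-}&-1,0,0&&&\R\PP_0
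\end{array}\]
\end{Lemma}

\begin{proof}
Pad $\lambda$ with zeros. Put $\ell_i=\lambda_i/2$ for orthogonal parts. Group the other parts in consecutive equal pairs, and put $(\ell_i,\ell_{i+1})=(\frac{\lambda_i-1}2,\frac{\lambda_i+1}2)$ for each pair. Let $g_i=\ell_i-\ell_{i+1}$.

Take $(j,j')=(0,1),(0,0),(1,1)$ for the three groups, and put $g_i^0=1-[i\in\mathcal D_j]-[i\in\mathcal D_{j'}]$. Then $\lambda\mapsto(g_i)$ is a bijection onto the integer sequences $g_i\geq-1$ that eventually equal $g_i^0$ and in which every $-1$ has positive neighbours. An orthogonal part of multiplicity $m$ is a maximal run of $m$ equal $\ell_i$ outside the pairs. The formula for the dimension of a centraliser gives $v^rt^{b(\lambda)}=\prod y_i^{g_i-g_i^0}$.

Expand $\T_j\T_{j'}\PP$ as a sum over pairs $(\mathcal D,\mathcal D')$. Apart from $y_i^{-g_i^0}$, the factor at $i$ is $y_i/(1-y_i)$, $1$ or $y_i^{-1}-1$, according as $i$ lies in neither, one or both of the sets. So a place with $g_i=-1$ has weight $1$, and a run of length $1$ has weight $4$. In a longer run the two sets may alternate in two ways, each of weight $4$. For length $2$ there is an additional term $-1$. For $\mathrm{Sp}$, the infinite run of zeros has weight $2$. This proves the first row.

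In $\T_j^{(2)}\PP$ the factor is $y_i/(1-y_i)$ for $i\notin\mathcal D$ and $y_i^{-1}+1$ for $i\in\mathcal D$. This gives the weights $2,1,0$ of the second row.

In $\T_j\PP_0$ the factors for $i\notin\mathcal D$ and $i\in\mathcal D$ are $1$ and $y_i^{-1}-1$ when $i$ is odd. They are $y_i/(1-y_i)$ and $1$ when $i$ is even. So only even multiplicities occur, with weight $4-1$ for length $2$ and weight $4$ for greater lengths. This proves the fourth row.

Finally, suppose that every orthogonal part for $\mathrm O_{2r}$ is required to have multiplicity $2$ and is given weight $w$. The sum is then $\PP_0\prod_{i\text{ odd}}(1+wy_i)$. The other rows are the cases $w=\pm1$.
\end{proof}

\subsubsection*{Weight data}
Lift $a,b$ to the symplectic or orthogonal group, and suppose first that the lifts commute. Each multiplicity space is a sum of hyperbolic planes, on which $S$ acts by independent characters, and of lines with distinct sign characters $(a,b)\in\{\pm1\}^2$. So a datum selects, for each orthogonal part of multiplicity $m$, a set of $k\leq m$ sign characters with $k\equiv m\pmod 2$.

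We must also factor out the four changes of lift $(\pm a,\pm b)$. A non-trivial change fixes the data whose sets are unions of its two orbits on sign characters. These data are counted by $\Theta({+}{+}{+})$.

If the lifts anticommute, the irreducible constituents have dimension $2$ and are determined by $(a^2,b^2)$. Three are orthogonal, with $(\det a,\det b)$ running over the non-trivial sign pairs, and one is symplectic. These data are again counted by $\Theta({+}{+}{+})$. Changes of lift now act by conjugation.

In all cases the stabiliser in the full isometry group contains all sign changes of $S$. Let $z$ denote $-1\in\mathrm{Sp}$, or the generator of the kernel of $\mathrm{Spin}\to\mathrm{SO}$.

In type $C$, Burnside's lemma gives
\begin{equation}\label{KC}
K^1=\tfrac14\bigl(\Theta({+}{+}{+}{+})+3\Theta({+}{+}{+})\bigr)=\B\D\PP,\qquad K^z=\B\PP_0 .
\end{equation}

In the orthogonal groups we impose $\det a=\det b=1$ by averaging over signs. For commuting lifts, $c=z^k$, where $k$ is the number of lines of character $(-1,-1)$. In type $B$ this gives
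\begin{equation}\label{KB}
K^1+K^z=\tfrac14\Theta({+}{+}{+}{+})=\B^2\PP,\qquad K^1-K^z=\tfrac{3-1}4\Theta({+}{+}{+}{-})=\B^{(2)}\PP .
\end{equation}

In type $D$, the classes under the full orthogonal group with $c\in\la z\ra$ are counted by
\[\tfrac1{16}\bigl(\Theta({+}{+}{+}{+})+3\Theta({+}{+}{-}{-})\bigr)+\tfrac38\bigl(\Theta({+}{+}{+})+\Theta({+}{-}{-})\bigr)=\D^2\PP .\]
Weighted by the sign of $c$, they give $\frac14\bigl(\Theta({+}{+}{+}{-})+3\Theta({+}{+}{-})\bigr)=\D^{(2)}\PP$.

To pass to $\mathrm{SO}^\delta$, insert the factor $1+\delta\det w$ into the average defining $\CL$, where $\det$ is taken on the natural module. The extra term vanishes unless there are no lines and every orthogonal part has multiplicity $2$. If there are $k$ such parts, it equals $\delta(-q)^k$.

For anticommuting lifts, $c$ is one of the two elements $s,s'$ of $Z(G')\setminus\la z\ra$, and improper elements interchange them. So each orthogonal class gives one class for $s$ and one for $s'$, each with $\CL=1$. Hence
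\begin{equation}\label{KD}
\begin{gathered}
K^1+K^z=\D^2\PP+\delta\R_q\PP_0,\qquad K^1-K^z=\D^{(2)}\PP+\delta\R_q\PP_0,\\
K^s=K^{s'}=\tfrac14\bigl(\Theta({+}{+}{+})+3\Theta({+}{-}{-})\bigr)=\D\PP_0 .
\end{gathered}
\end{equation}

\subsubsection*{Character data}
On the natural module of $H$, a generic element of $\Sigma$ has $1$- and $(-1)$-eigenspaces, giving factors of $M$ of ranks $k$ and $m$. Its other eigenvalues give blocks $\GL_i$, each contributing $y_i$. A factor of type $D$ has rank different from $1$.

If $G$ has type $B$, then $H=\mathrm{Sp}_{2r}$, and $\eta=-1$ interchanges $k$ and $m$. So $X=\B^2\PP$ for $\eta=1$ and $X=\B^{(2)}\PP$ for $\eta=-1$. This agrees with \eqref{KB}.

If $G$ has type $C$, then $H=\mathrm{Spin}_{2r+1}$. A class of data in $\mathrm{SO}_{2r+1}$ has two classes above it, interchanged by $z$, exactly when $m=0$ and all blocks are even. Otherwise it has one. Hence $X=\B(\D\PP\pm\PP_0)$ according as $\eta=1$ or $\eta=z$. This agrees with \eqref{KC}.

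If $G$ has type $D$, then $H=\mathrm{Spin}_{2r}$, and the elements $\eta\notin\la z\ra$ interchange $k$ and $m$. There are three kinds of data.
\begin{enumerate}[(a)]
\item If $k,m\geq2$ or some block is odd, there is a single class. These classes contribute $\D^2\PP-(2\D-1)\PP_0$ if $\eta\in\la z\ra$, and $\D^{(2)}\PP-\PP_0$ otherwise. To this we add $\delta(\R_q-1)\PP_0$. Indeed $\CL=1$ unless $k=m=0$ and the odd blocks have distinct sizes, and $\CL=1+\delta(-q)^j$ if there are $j$ such blocks.
\item If all blocks are even and exactly one of $k,m$ is zero, the cases $(k,m)$ and $(m,k)$ together give four classes, permuted regularly by $Z(H)$. They contribute $|Z(G')^F|(\D-1)\PP_0$ if $\zeta$ is trivial on $Z(G')^F$, and $0$ otherwise.
\item If all blocks are even and $k=m=0$, there are two classes of $M$, interchanged by the graph automorphism. Their cosets $\Sigma$ are indexed by $Z(H)/\la s\ra$ and $Z(H)/\la s'\ra$. For $\delta=-1$ they contribute $0$. For $\delta=1$ they contribute $4\PP_0$, $0$ or $2\PP_0$, according as $\eta=1$, $\eta=z$ or $\eta\notin\la z\ra$.
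\end{enumerate}
The series $\PP_0$ has only even degrees in $v$. With this in mind, the sum of (a), (b) and (c) is $\sum_{c\in Z(G')^F}\zeta(c)K^c$, with $K^c$ as in \eqref{KD}.

\subsubsection*{The groups ${}^3D_4$}
Here $Z(G')^F=1$. The stable classes of $M$ are $\emptyset$, $A_1$, $3A_1$, $A_2$, $4A_1$ and $D_4$, each with one stable class of $\Sigma$. We have $\CL=1$ except for $A_2$, where $\CL=1+q^2$. So $X=\la0,1,3^4,4,7,12\ra+q^2t^3$.

By \eqref{KD}, the split group has $K^1=\la0,1,2^3,3^4,4,6^3,7,12\ra+q^2t^3$. Triality permutes the three orbits with $b(e)=2$, and also the three with $b(e)=6$. It fixes the other classes of data, since those with $b(e)=3$ are distinguished by the images of $a,b$ in the component group of order $2$. It has determinant $1$ on the torus that gives the term $q^2$. Hence $X=K$.

\subsection{Exceptional types}

Fix a nilpotent orbit. Let $A=\Gamma_e/\Gamma_e^\circ$, a $p'$-group. Let $\pi$ be the fundamental group of $\Gamma_e^\circ/Z(G)$, that is, its cocharacter lattice modulo coroots. It maps to $\pi_1(G_\ad)$, which we identify with $Z(G')$. Write $\pi_{\alpha,\beta}$ for the coinvariants under $\alpha,\beta\in A$. Let $\kappa_{\mathcal O}$ be the sum of $\kappa(e,\zeta)$ over the rational orbits in $\mathcal O$.

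\begin{Lemma}\label{kap}
We have
\[\kappa_{\mathcal O}=\frac1{|A|}\sum_{\varphi\in AF}\ \sum_{\substack{\alpha,\beta\in C_A(\varphi)\\\alpha\beta=\beta\alpha}}\det(1-\varphi\mid\pi_{\alpha,\beta}\otimes\mathbb Q)\sum_{x\in(\pi_{\alpha,\beta})^\varphi}\zeta(x).\]
\end{Lemma}

\begin{proof}
If $A$ is $\mathfrak S_4$ or $\mathfrak S_5$, then $\Gamma_e^\circ=Z(G)$ and the formula is immediate. Otherwise $A\leq\mathfrak S_3$. Fix a rational form $\Gamma=\Gamma_e$.

The vector building of $\Gamma/Z(G)$ is the product of the cone over the Tits building with the space $E$ of split central real cocharacters. The sum $\sum_S\varepsilon_S$ is the Euler characteristic of the fixed set of $(a,b)$ in it. Divide $E$ equivariantly into open cones $o$, each fixed pointwise by its stabiliser.

The Tits building is equivariantly homotopy equivalent to the complex of non-trivial $p$-subgroups \cite{TW}. So Lemma~\ref{local}, with $Y=H=\Gamma^F_o$, gives
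\[\kappa(e,\zeta)=\sum_{o/\Gamma^F}(-1)^{\dim o}z(\Gamma^F_o|\zeta).\]

Let $\Gamma_1$ be the image in $\Gamma^F$ of the rational points of the simply connected cover of $[\Gamma^\circ,\Gamma^\circ]$. Its Steinberg character extends to $\Gamma^F/Z$. Hence $z(\Gamma^F_o|\zeta)=|\Irr(\Gamma^F_o/\Gamma_1|\zeta)|$.

The group $Q=\Gamma^{\circ F}/\Gamma_1\cong\pi_1(\Gamma^\circ)/(F-1)$ is abelian, and all subgroups of $A$ have trivial Schur multiplier. Clifford theory now gives
\[\kappa(e,\zeta)=\frac1{|A^F|}\sum_{\alpha\beta=\beta\alpha}(-1)^{\dim E^{\alpha,\beta}}\,|\Irr(Q|\zeta)^{\alpha,\beta}|.\]

Apply the snake lemma to $F-1$ on $0\to Y(Z(G))\to\pi_1(\Gamma^\circ)_{\alpha,\beta}\to\pi_{\alpha,\beta}\to0$. It shows that the last factor is $|\pi_{\alpha,\beta}/(F-1)|$ if $\zeta$ is trivial on the image of $(\pi_{\alpha,\beta})^F$, and zero otherwise. Finally,
\[(-1)^{\dim E^{\alpha,\beta}}|\pi_{\alpha,\beta}/(F-1)|=\det(1-F\mid\pi_{\alpha,\beta}\otimes\mathbb Q)\,|(\pi_{\alpha,\beta})^F|.\]
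Summing over the rational forms proves the lemma.
\end{proof}

Put $\rho=\sum\zeta(c)$, summed over $1\neq c\in Z(G')^F$. Let $\mathcal M(A)$ be the number of classes of commuting pairs in $A$. It is $1,4,8,21,39$ for $A=\mathfrak S_1,\dots,\mathfrak S_5$.

The connected centre of a Bala--Carter Levi subgroup $L$ of $e$ is a maximal torus of $\Gamma_e$. Hence we may choose $e$ so that $F$ acts on $\pi$ as $\delta q$, where $\delta=-1$ only for ${}^2E_6$. Also $\pi$ maps onto $Z(G')$ if and only if $Z(L\cap G')$ is connected.

The groups $\Gamma_e$ are tabulated in \cite{Al} and, in good characteristic, in \cite{LT}. Lemma~\ref{kap} gives the following values, where numbers in brackets are $b(e)$.

\begin{enumerate}[(1)]
\item Unless $e$ is listed below, $\pi$ embeds in $Z(G')$. Then $\kappa_{\mathcal O}$ is $\mathcal M(A)(1+\rho)$ if the embedding is onto, and $\mathcal M(A)$ otherwise.
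\item For the following orbits $A=1$ and $\pi\to Z(G')$ has kernel of order $2$, so the value in (1) is doubled.
\begin{itemize}
\item In $F_4$: $B_3\,[3]$, $A_1{+}\tilde A_1\,[10]$.
\item In $E_7$: $D_5(a_1){+}A_1\,[9]$, $A_3{+}A_2{+}A_1\,[13]$, $A_2{+}2A_1\,[22]$.
\item In $E_8$: $A_6\,[15]$, $D_5(a_1){+}A_1\,[22]$, $A_4{+}A_2\,[23]$, $A_3{+}A_2{+}A_1\,[29]$, $A_2{+}2A_1\,[47]$.
\end{itemize}
\item For $D_4(a_1){+}A_2\,[28]$ in $E_8$, $A=\mathfrak S_2$ inverts $\pi=\mathbb Z/3$, and $\kappa_{\mathcal O}=5$.
\item For the following orbits $A=\mathfrak S_2$ inverts $\pi=\mathbb Z$.
\begin{itemize}
\item In $E_7$, with $\kappa_{\mathcal O}=4+3\rho$: $E_6(a_1)\,[4]$, $D_5(a_1)\,[10]$, $A_4\,[13]$, $A_3{+}A_2\,[14]$, $A_2{+}A_1\,[25]$.
\item In $E_8$, with $\kappa_{\mathcal O}=7$: $D_7(a_1)\,[9]$, $E_6(a_1){+}A_1\,[11]$, $D_7(a_2)\,[12]$, $D_5{+}A_2\,[13]$, $A_4{+}2A_1\,[24]$, $A_4{+}A_1\,[26]$, $A_3{+}A_2\,[31]$.
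\end{itemize}
\item For $A_4{+}A_1\,[11]$ in $E_7$, $A=\mathfrak S_2$ inverts $\pi=\mathbb Z^2$, and $\kappa_{\mathcal O}=7+q^2+6\rho$.
\item In $E_6$ there are nine orbits with $A=1$ and $\pi=\mathbb Z$, for which $\kappa_{\mathcal O}=1-\delta q$. They have $b(e)=2,4,5,6,8,10,11,13,20$.
\item For $D_4(a_1)\,[7]$ in $E_6$, $A=\mathfrak S_3$ acts on $\pi=\mathbb Z^2$ as a reflection group, and $\kappa_{\mathcal O}=8-3\delta q+4\rho$.
\end{enumerate}

Put $\mathsf N=\sum_{\mathcal O}\mathcal M(A)t^{b(e)}$. We obtain
\[K=\mathsf N+\mathsf C+\rho\,\mathsf Z+\mathsf Q,\]
where $\mathsf N$ and the corrections $\mathsf C$ from (2)--(5) are in Table~\ref{tabe}. The terms $\mathsf Z$ and $\mathsf Q$ occur only in $E_6$ and $E_7$:
\begin{align*}
E_6:\quad\mathsf Z&=\la6,7^4,15^4,16,25,36\ra,\\
\mathsf Q&=-\delta q\la2,4,5,6,7^3,8,10,11,13,20\ra;\\
E_7:\quad\mathsf Z&=\la3,4^3,6,7,8^4,9,10^4,11^6,13^3,14^3,15,16^8,17,18,\\
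&\qquad21^2,22^2,25^3,30^4,31,37,46,63\ra,\\
\mathsf Q&=q^2t^{11}.
\end{align*}

We turn to character data. The groups $M$ correspond to proper subsets of the extended Dynkin diagram, and the classes of data with a given $M$ form one $Z(H)$-orbit \cite{So,MS}. Taking one class for each $M$, the Levi subgroups contribute $\U_G$ to $\sum u_M$. The other subgroups contribute the polynomial $\mathsf J$ of Table~\ref{tabe}. That table shows that
\[\U_G+\mathsf J=\mathsf N+\mathsf C .\]

The $Z(H)$-orbit is a single point except in the following cases, where it is regular.
\begin{itemize}
\item In $E_6$: $2A_2$, $2A_2{+}A_1$, $A_5$, $A_5{+}A_1$, $E_6$.
\item In $E_7$: the Levi subgroups $(3A_1)''$, $4A_1$, $A_2{+}3A_1$, $(A_3{+}A_1)''$, $A_3{+}2A_1$, $A_3{+}A_2{+}A_1$, $A_5''$, $A_5{+}A_1$, $D_4{+}A_1$, $D_5{+}A_1$, $D_6$, $E_7$, and the subgroups $A_3{+}3A_1$, $A_5{+}A_2$, $D_6{+}A_1$.
\end{itemize}
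Each regular orbit contains an $F$-stable class: choose $\Sigma$ to contain an element of order at most $2$, or of order $3$ for $A_5{+}A_2$ in $E_7$. So $\eta F$ fixes $1+\rho$ classes in the orbit. By Table~\ref{tabu}, the sum of $u_M$ over each list is $\mathsf Z$.

It remains to determine $\CL$. By \cite{Ho}, in $E_6$ the group $W$ fixes a line in $Y(S)_{\mathbb Q}$ when $M$ is one of
\[2A_1,\ A_2{+}A_1,\ A_2{+}2A_1,\ A_3,\ A_3{+}A_1,\ A_3{+}2A_1,\ A_4,\ A_4{+}A_1,\ D_5 .\]
In $E_7$, for $M=A_4{+}A_1$, it acts as $\pm1$ on a plane. These invariants contribute exactly $\mathsf Q$.

There are no other invariants of positive degree in the exterior algebras. To see this, take $F$ split, $q\equiv1\pmod3$ and $\zeta=1$. An invariant of degree $i$ adds $u_M(1)(-q)^i$ to $X(1)$, and $u_M(1)>0$ because $\CL$ is weighted by a sum of the non-zero polynomials $u_\Phi$ with non-negative coefficients. For $M=G^*$ the torus $S$ is trivial, so there is nothing to check. But $X(1)=K(1)$ for infinitely many $q$, and the terms already found account for $K(1)$.

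Hence $X=\U_G+\mathsf J+\rho\,\mathsf Z+\mathsf Q=K$. This completes the proof of Proposition~\ref{compare}.

\section{Proof of Theorem~\ref{main}}

\begin{proof}
We use induction on the semisimple rank. By Lemma~\ref{reduce}, it suffices to prove $\kk(G^F,\zeta;x)=\m(G^F,\zeta;x)$ for standard $G$.

Let $N$ be the number of positive roots and put $t=x^{-f}$. For $\chi\in\Irr(L_I^F)$ we have $x^{f\dim U_I+d(\chi)}=t^{a(\chi)-N}$. Also $x^{f\dim\mathcal O_e/2}=t^{b(e)-N}$. So Proposition~\ref{compare} says that the formula of Theorem~\ref{formula} remains true when $\m$ is replaced by $\kk$.

Each proper $L_I$ has connected centre, and $p$ is good for it. By induction, the terms with $I\neq\Delta$ in the two formulae agree. Hence so do the terms with $I=\Delta$.
\end{proof}

As an example, take $G=G_2$ and $p\geq5$. Then $K=\la0,1^8,2,3,6\ra$. The two Levi subgroups $\GL_2(q)$ each contribute $(q-1)(q+t)$, and the torus contributes $(q-1)^2$. So the local counts in defects $6f$, $5f$, $4f$, $3f$ and $0$ are $q^2$, $2q+6$, $1$, $1$ and $1$. For $q=p$ the first four are the values found in \cite{KSST}.

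\begin{table}[ht]
\caption{The polynomials $u_\Phi$, from $\T_0$, $\T_1$ and \cite[Chapter~13]{Ca}}\label{tabu}
\begin{tabular}{ll|ll}
$B_2$&$\la1^2,4\ra$&$D_6$&$\la10^3,13^2,16,21,30\ra$\\
$B_3,C_3$&$\la4^3,9\ra$&$D_8$&$\la13^2,18^3,21^3,24^3,29,31^2,34,43,56\ra$\\
$B_4$&$\la6^3,9^3,16\ra$&$E_6$&$\la7^3,15^3,25,36\ra$\\
$D_4$&$\la3^2,7,12\ra$&$E_7$&$\la11^3,16^6,22,25^3,30^3,37,46,63\ra$\\
$D_5$&$\la7^2,13,20\ra$&&
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{Exceptional types. The rows $M$ list the non-Levi classes. The rows $\U$ and $\mathsf N$ are read from \cite[Chapter~13]{Ca}. Angle brackets are omitted.}\label{tabe}
\small
\begin{tabular}{llp{10.3cm}}\hline
$G_2$&$M$&$A_1{+}\tilde A_1$, $A_2$\\
&$\U$&$0,1^8,6$\\
&$\mathsf J$&$2,3$\\
&$\mathsf N$&$0,1^8,2,3,6$\quad($\mathsf C=0$)\\\hline
$F_4$&$M$&$2A_1$, $2A_1{+}\tilde A_1$, $A_3$, $A_2{+}\tilde A_2$, $A_3{+}\tilde A_1$, $B_2{+}A_1$, $C_3{+}A_1$, $B_4$\\
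&$\U$&$0,1^4,2,3^2,4^{21},9^2,10,13^4,24$\\
&$\mathsf J$&$2^3,3,5^4,6^5,7,9^3,10,16$\\
&$\mathsf N$&$0,1^4,2^4,3^2,4^{21},5^4,6^5,7,9^5,10,13^4,16,24$\\
&$\mathsf C$&$3,10$\\\hline
$E_6$&$M$&$4A_1$, $A_3{+}2A_1$, $3A_2$, $A_5{+}A_1$\\
&$\U$&$0,1,2,3^4,4,5,6^2,7^8,10,11,12,13,15^4,20,25,36$\\
&$\mathsf J$&$4,8,9,16$\\
&$\mathsf N$&$0,1,2,3^4,4^2,5,6^2,7^8,8,9,10,11,12,13,15^4,16,20,25,36$\quad($\mathsf C=0$)\\\hline
$E_7$&$M$&$4A_1$, $5A_1$, $A_3{+}2A_1$, $A_3{+}3A_1$, $3A_2$, $2A_3$, $2A_3{+}A_1$, $A_5{+}A_1$, $A_5{+}A_2$, $A_7$, $D_4{+}2A_1$, $D_6{+}A_1$\\
&$\U$&$0,1,2,3^5,4^4,5,6^3,7^9,8^4,9,10^5,11^4,12,13^5,14,15^5,16^8$, $20,21^3,22,25^4,30^4,36,37,46,63$\\
&$\mathsf J$&$4,5^3,8,9^3,11^3,12,13,14^3,16,17,18,22,28,31$\\
&$\mathsf N$&$0,1,2,3^5,4^5,5^4,6^3,7^9,8^5,9^3,10^5,11^4,12^2,13^5,14^4,15^5,16^9$, $17,18,20,21^3,22,25^4,28,30^4,31,36,37,46,63$\\
&$\mathsf C$&$9,11^3,13,22$\\\hline
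$E_8$&$M$&$4A_1$, $5A_1$, $A_2{+}4A_1$, $A_3{+}2A_1$, $A_3{+}3A_1$, $3A_2$, $3A_2{+}A_1$, $A_3{+}A_2{+}2A_1$, $2A_3$, $2A_3{+}A_1$, $A_5{+}A_1$, $A_5{+}2A_1$, $A_5{+}A_2$, $A_5{+}A_2{+}A_1$, $2A_4$, $A_7$, $A_7{+}A_1$, $A_8$, $D_4{+}2A_1$, $D_4{+}A_3$, $D_5{+}2A_1$, $D_5{+}A_3$, $D_6{+}A_1$, $D_8$, $E_6{+}A_2$, $E_7{+}A_1$\\
&$\U$&$0,1,2,3^4,4^4,5,6^5,7^8,8^8,9,10^8,11^4,12^5,13^5,14^2,15^5,16^{39}$, $20,21^5,22^2,23,24^4,25^4,26^4,28^4,30^4,31,32^8,36,37^8$, $42^4,46,47,52^4,63^4,74,91,120$\\
&$\mathsf J$&$4,5^3,7,8,9^7,10^4,11^4,12^4,13^6,14^3,15,16,17^8,18^8,19^2,20$, $21^3,22^2,23,24^3,26^4,28^2,29^2,31^6,34,36,38,39,43,47,56,64$\\
&$\mathsf N$&$0,1,2,3^4,4^5,5^4,6^5,7^9,8^9,9^5,10^{12},11^5,12^6,13^8,14^5,15^5,16^{40}$, $17^8,18^8,19^2,20^2,21^8,22^3,23,24^4,25^4,26^5,28^5,29,30^4,31^4$, $32^8,34,36^2,37^8,38,39,42^4,43,46,47,52^4,56,63^4,64,74,91,120$\\
&$\mathsf C$&$9^3,11^3,12^3,13^3,15,22,23,24^3,26^3,28,29,31^3,47$\\\hline
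\end{tabular}
\end{table}

\begin{thebibliography}{99}
\bibitem{Al} A.~V. Alekseevskii, Component groups of the centralizers of unipotent elements in semisimple algebraic groups, Amer. Math. Soc. Transl. Ser. 2, 213 (2005).
\bibitem{AHH} J. An, F. Himstedt, S.-C. Huang, Uno's invariant conjecture for Steinberg's triality groups in defining characteristic, J. Algebra 316 (2007).
\bibitem{AKO} M. Aschbacher, R. Kessar, B. Oliver, \emph{Fusion systems in algebra and topology}, Cambridge, 2011.
\bibitem{ACR} A.-M. Aubert, D. Ciubotaru, B. Romano, A nonabelian Fourier transform for tempered unipotent representations, Compos. Math. 161 (2025).
\bibitem{BMRT} M. Bate, B. Martin, G. R\"ohrle, R. Tange, Complete reducibility and separability, Trans. Amer. Math. Soc. 362 (2010).
\bibitem{BSV} T. Bozec, O. Schiffmann, E. Vasserot, On the number of points of nilpotent quiver varieties over finite fields, Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020).
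\bibitem{CE} M. Cabanes, M. Enguehard, \emph{Representation theory of finite reductive groups}, Cambridge, 2004.
\bibitem{Ca} R.~W. Carter, \emph{Finite groups of Lie type}, Wiley, 1985.
\bibitem{CP} M.~C. Clarke, A. Premet, The Hesselink stratification of nullcones and base change, Invent. Math. 191 (2013).
\bibitem{Ea} C.~W. Eaton, The equivalence of some conjectures of Dade and Robinson, J. Algebra 271 (2004).
\bibitem{He} W.~H. Hesselink, Uniform instability in reductive groups, J. Reine Angew. Math. 303/304 (1978).
\bibitem{HH} F. Himstedt, S.-C. Huang, Dade's invariant conjecture for the Ree groups ${}^2F_4(q^2)$ in defining characteristic, arXiv:1003.1337.
\bibitem{Ho} R.~B. Howlett, Normalizers of parabolic subgroups of reflection groups, J. London Math. Soc. 21 (1980).
\bibitem{Hu} S.-C. Huang, Dade's invariant conjecture for the Chevalley groups of type $G_2$ in the defining characteristic, J. Algebra 292 (2005).
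\bibitem{Ja} J.~C. Jantzen, Nilpotent orbits in representation theory, in \emph{Lie theory}, Progr. Math. 228, 2004.
\bibitem{Ke} G.~R. Kempf, Instability in invariant theory, Ann. of Math. 108 (1978).
\bibitem{KLLS} R. Kessar, M. Linckelmann, J. Lynd, J. Semeraro, Weight conjectures for fusion systems, Adv. Math. 357 (2019).
\bibitem{KSST} R. Kessar, J. Semeraro, P. Serwene, \.I. Tuvay, Weight conjectures for Parker--Semeraro fusion systems, arXiv:2407.07211.
\bibitem{KR} R. Kn\"orr, G.~R. Robinson, Some remarks on a conjecture of Alperin, J. London Math. Soc. 39 (1989).
\bibitem{Ku} C. Ku, \emph{Dade's ordinary conjecture for the finite unitary groups in the defining characteristic}, thesis, Caltech, 1999.
\bibitem{LT} R. Lawther, D.~M. Testerman, Centres of centralizers of unipotent elements in simple algebraic groups, Mem. Amer. Math. Soc. 210 (2011).
\bibitem{Lu} G. Lusztig, \emph{Characters of reductive groups over a finite field}, Princeton, 1984.
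\bibitem{MS} G. McNinch, E. Sommers, Component groups of unipotent centralizers in good characteristic, J. Algebra 260 (2003).
\bibitem{OU} J.~B. Olsson, K. Uno, Dade's conjecture for general linear groups in the defining characteristic, Proc. London Math. Soc. 72 (1996).
\bibitem{OAI} OpenAI, The blockwise Alperin weight conjecture, preprint, September 2026, github.com/openai/math.
\bibitem{Ro} G.~R. Robinson, Weight conjectures for ordinary characters, J. Algebra 276 (2004).
\bibitem{So} E. Sommers, A generalization of the Bala--Carter theorem for nilpotent orbits, Int. Math. Res. Not. (1998).
\bibitem{Su} H. Sukizaki, Dade's conjecture for special linear groups in the defining characteristic, J. Algebra 220 (1999).
\bibitem{TW} J. Th\'evenaz, P.~J. Webb, Homotopy equivalence of posets with a group action, J. Combin. Theory Ser. A 56 (1991).
\end{thebibliography}

\end{document}
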